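\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\labs}{\lambda_{\alpha,\beta,s}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The height of the large volume region]{The optimal height of the large volume region for Bridgeland stability conditions on 3-folds}
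\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,H)$ be a smooth polarized complex threefold, of any Picard number, on which the generalized Bogomolov--Gieseker inequality holds at large volume. For every Chern character of negative rank and every $s>0$, we find an explicit height in the $(\alpha,\beta)$-plane above which the Bridgeland stable and semistable objects of finite slope are described by a necessary and sufficient sheaf-theoretic criterion. The height grows linearly with the discriminant $\Delta$ and depends neither on $\beta$ nor on $\ch_3$. For $s\ge1/3$ it is optimal up to $O(1/\Delta)$ in every rank, except that an error of $1/4$ remains in rank two and odd degree. In rank one it is optimal for all $s>0$. We also give an explicit Gieseker chamber for 1-dimensional classes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

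On a surface, Bridgeland stability \cite{B07} for a fixed class turns into a stability condition for sheaves once the volume is large. For applications one needs to know how large, since it is the outermost wall that carries geometric information about the moduli space. Coskun and Huizenga \cite{CH} locate this wall, for large discriminant, by means of the nearest slope of a sheaf of no greater rank.

On a polarized threefold $(X,H)$, Bayer, Macr\`i and Toda \cite{BMT} consider a double tilt $\cA^{\alpha,\beta}$ of $\coh(X)$ together with the slope
\[
\labs=\frac{\ch_3^\beta-\left(s+\frac16\right)\alpha^2\ch_1^\beta}{\ch_2^\beta-\frac{\alpha^2}2\ch_0},\qquad \alpha,s>0,\quad\beta\in\R .
\]
Their construction rests on the generalized Bogomolov--Gieseker inequality, which we assume only for $\alpha$ greater than some constant $\alpha_X\geq0$. One can take $\alpha_X=0$ on Fano threefolds of Picard number one \cite{M,Li} and on abelian threefolds \cite{BMS}. According to the recent preprint \cite[Section 1.2]{O}, such a constant exists on every polarized threefold.

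An object is \emph{asymptotically (semi)stable} along a vertical line if, with $\beta$ and $s$ fixed, it is a $\labs$-(semi)stable object of $\cA^{\alpha,\beta}$ for all large $\alpha$. If its rank is nonzero, then it is negative. In Picard number one, Jardim, Maciocia and Martinez found necessary conditions for asymptotic semistability \cite[Theorem 3.2]{JMM}. They also found sufficient conditions when $s\ge1/3$ and $\cH^{-1}$ is $\mu$-stable \cite[Theorem 3.1]{JMM}. With Lo \cite{JLMM}, they later identified vertical stability with a polynomial stability condition generalizing the large volume limit of Bayer and Toda \cite{Bay,T}. They also proved, for $s\ge1/3$, that above any positive height only finitely many walls destabilize Gieseker or PT stable objects. Along rays on which the limit is Gieseker stability, Xu \cite{X} has obtained an asymptotic comparison in all dimensions. These results do not locate the height at which the limit is reached.

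The purpose of this article is to find that height. Let $v$ have rank $-R<0$, slope $\mu$ and discriminant $\Delta\ge0$, and let $\eta$ be the distance from $\mu$ to the nearest other slope of a sheaf of rank at most $R$. Set
\[
r(v)=\frac{\Delta}{2R^2\eta}-\frac\eta2,
\]
omitting the last term in rank two and odd degree. We prove the following.
\begin{itemize}
\item[(i)] At every point $(\alpha,\beta,s)$ such that
\[
\min\{1,3s\}\,\alpha^2>r(v)^2+9+4\alpha_X^2,
\]
the stable and semistable objects of class $v$ and finite slope are characterized by a sheaf-theoretic criterion (Theorem \ref{main}).
\item[(ii)] This gives a necessary and sufficient form of the two theorems of \cite{JMM}, for every $s>0$, which holds above an explicit point of each vertical line (Theorem \ref{vertical}).
\item[(iii)] In every rank there are classes, of arbitrarily large discriminant, for which the criterion fails at heights arbitrarily close to $\Delta/(2R^2\eta)-\eta/2$ (Theorem \ref{sharp}).
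\end{itemize}
For example, take $s\ge1/3$ and the class of $I_C[1]$, where $C\subset\mathbb P^3$ is a curve of degree $d\geq4$. The criterion holds for $\alpha^2>(d-\frac12)^2+9$ whatever the genus, and for plane curves it fails near $\alpha=d-\frac12$.

We encode a stability condition and a slope in a cubic polynomial, as in Li's real reduction of the stability manifold \cite{Li25}. The linear inequalities that he obtains for semistable objects involve the roots of this cubic. Our main new tool, Proposition \ref{ineq}, says that for objects of small discriminant the outer roots can be traded for the critical points, at the price of a small error. This produces the optimal constant, and the value $s=1/3$ appears naturally in it.

Section \ref{bg} sets up the notation and the dictionary between stability conditions and polynomials. The characterization of semistable objects is stated and proved in Section \ref{sec:main}, together with its analogue for 1-dimensional classes (Theorem \ref{curves}); classes of 2-dimensional sheaves are not treated. Section \ref{sec:sharp} contains the examples showing that the height is optimal.

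\section{Background material}\label{bg}

\subsection{Notation}
Throughout, $X$ is a smooth complex projective threefold and $H$ is an ample divisor.
\begin{itemize}
\item For $b\in\R$ and $E\in D^b(X)$, we write $\ch_i^b(E)$ for the number $H^{3-i}\cdot(e^{-bH}\ch E)_i/H^3$, and we omit $b$ when $b=0$. The \emph{class} of $E$ is $(\ch_0,\dots,\ch_3)(E)$. The values of $\ch_1$ form a group $\frac1m\Z$ with $m$ a positive integer, while $\ch_2\in\frac1{2H^3}\Z$ and $\ch_3\in\frac1{6H^3}\Z$.
\item $\mu=\ch_1/\ch_0$, $\Delta=\ch_1^2-2\ch_0\ch_2$, and $\rho_E(\alpha,\beta)=\ch_2^\beta(E)-\frac{\alpha^2}2\ch_0(E)$.
\item $\delta_{ij}(F,A)=\ch_i(F)\ch_j(A)-\ch_j(F)\ch_i(A)$.
\item For $\phi\in\R[x]$ of degree at most $3$, we put $\pr\phi E=\sum_i\phi^{(i)}(b)\ch_i^b(E)$. This does not depend on $b$.
\item $\cC_b$ is the category of complexes $A$ such that $\cH^i(A)=0$ for $i\ne-1,0$, $\dim\cH^0(A)\le1$, and $\cH^{-1}(A)$ is zero or torsion free and $\mu$-semistable of slope $b$.
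\end{itemize}

\subsection{Stability conditions on threefolds}
Let $\coh^\beta(X)$ be the tilt of $\coh(X)$ generated by the sheaves with all Harder--Narasimhan (HN) slopes $>\beta$ and the shifts by $[1]$ of those with all HN slopes $\le\beta$. On this heart $\ch_1^\beta\ge0$, with equality exactly on the Serre subcategory $\cC_\beta$. The Bogomolov inequality gives $\ch_2^\beta\ge0$ on $\cC_\beta$.

The tilt slope is $\nu_{\alpha,\beta}(E)=\rho_E(\alpha,\beta)/\ch_1^\beta(E)$, with value $+\infty$ on $\cC_\beta$. An object is tilt-(semi)stable if $\nu_{\alpha,\beta}(F)<(\le)\,\nu_{\alpha,\beta}(E/F)$ for all nonzero proper subobjects $F$. We use the following facts from \cite[Section 2 and Appendix B]{BMS}: HN filtrations exist for all real $\alpha>0$ and $\beta$; the largest and smallest HN slopes $\nu^\pm_{\alpha,\beta}(E)$ are continuous in $\alpha$; and tilt-stability is an open condition. We put $\nu^\pm(0)=\mp\infty$.

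Tilting $\coh^\beta(X)$ in the same way at $\nu_{\alpha,\beta}=0$ gives $\cA^{\alpha,\beta}$. A nonzero $A\in\cA^{\alpha,\beta}$ is $\labs$-(semi)stable if $\labs(F)<(\le)\,\labs(A)$ for all nonzero proper subobjects $F$, where $\labs=+\infty$ if its denominator vanishes. We fix $\alpha_X\ge0$ for which the following holds.
\begin{itemize}
\item[(BG)] If $\alpha>\alpha_X$, $\beta\in\R$, and $S$ is $\nu_{\alpha,\beta}$-semistable of slope $0$, then $\ch_3^\beta(S)\le\frac{\alpha^2}6\ch_1^\beta(S)$.
\end{itemize}

\subsection{Hearts and quadratic polynomials}
We identify a pair $p<q$ with the polynomial $h=(x-p)(x-q)$. For $p<b<q$, consider on $\coh^b(X)$ the slope
\[
\nu_h=\frac{\pr h\cdot}{2\ch_1^b}=\nu_{a,b}+b-\frac{p+q}2,\qquad a^2=(b-p)(q-b).
\]
A nonzero $E$ has $\nu_h(E)>0$ if and only if $\pr hE>0$ or $E$ is a 0-dimensional sheaf. Let $\cA_h$ be the tilt at the torsion pair $\cT=\{\nu_h^->0\}$, $\cF=\{\nu_h^+\le0\}$, and let $\cS_h$ be the set of nonzero $\nu_h$-semistable objects of slope $0$. Then $\pr h\cdot\ge0$ on $\cA_h$. Equality holds exactly for the extensions $S[1]\to E\to Z$ with $S\in\cS_h\cup\{0\}$ and $Z$ a sheaf of finite length. When $b$ is understood, $E_i$ denotes the cohomology of $E$ in degree $-i$ with respect to $\coh^b(X)$.

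The next lemma is known (see \cite[Lemma 4.3]{BMS} and \cite{Li25}); we prove it in the form we need.

\begin{lemma}\label{heart}
$\cA_h$ and $\cS_h$ do not depend on $b\in(p,q)$. In particular, $\cA^{\alpha,\beta}=\cA_{(\beta-\alpha,\beta+\alpha)}$.
\end{lemma}

\begin{proof}
Let $b<b'$, put $\cB=\coh^b(X)$, and use primes for the categories defined by $b'$. Let $\cN=\cB\cap\cB'$, and let $\cM$ consist of the torsion free sheaves with HN slopes in $(b,b']$. Then $(\cN,\cM)$ is a torsion pair in $\cB$, and $(\cM[1],\cN)$ is one in $\cB'$. By the Bogomolov inequality, $\pr hM<0$ for $0\ne M\in\cM$. Hence $\cM\subset\cF$ and $\cM[1]\subset\cT'$, and so $\cT,\cF'\subset\cN$. The description of the sign of $\nu_h$ gives $\cT\cap\cF'=\cT'\cap\cF=0$.

The two t-structures agree once $\Hom(\cT,\cF')=\Hom(\cT',\cF)=0$, as the other required vanishings hold for degree reasons. Given a map from $T\in\cT$ to $F\in\cF'$, its image and cokernel in $\cB$ lie in $\cN$. So the image is a subobject of $F$ in $\cB'$, and it lies in $\cT\cap\cF'=0$.

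A map from $T\in\cT'$ to $F\in\cF$ factors through the quotient $N\in\cN\cap\cT'$ of $T$. Let $J$ be the quotient of $N$ by the $\cN$-part of the kernel of $N\to F$ in $\cB$. Then $J$ is also a quotient of $N$ in $\cB'$, so $J\in\cT'$. It is an extension of a subobject of $F$ by an object of $\cM$, so $J\in\cF$. Thus $J=0$ and the map vanishes.

Finally, $\cS_h[1]$ consists of the nonzero $E\in\cA_h$ with $\pr hE=0$ that have no nonzero map to a skyscraper sheaf.
\end{proof}

An object of $\cS_h$ is tilt-stable exactly when it is not an extension of two objects of $\cS_h$, so this property does not depend on $b$ either. For $S\in\cS_h$, the numbers $\ch_1^p(S)$ and $\ch_1^q(S)$ are nonnegative and not both zero, and their product is $\Delta(S)$.

\subsection{Slopes and cubic polynomials}
By a \emph{cubic} we mean a monic polynomial $f$ of degree $3$ with real roots $t_-<t<t_+$. We write its critical points as $t-\omega_-$ and $t+\omega_+$ with $\omega_\pm>0$, and set
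\[
\omega(f)=\min\{\omega_-,\omega_+\},\qquad U_f=\{(p,q): t_-<p<t<q<t_+,\ q-p>2\alpha_X\}.
\]
For $p<q$, the interlacing condition is equivalent to $f(p)>0>f(q)$. Dividing $f$ by $h=(p,q)$ with remainder, we find for every $S\in\cS_h$ that
\begin{equation}\label{div}
\pr fS=\pr{xh}S+\frac{f(q)\ch_1^p(S)-f(p)\ch_1^q(S)}{q-p}.
\end{equation}
Now (BG) says that $\pr{xh}S\le0$ when $q-p>2\alpha_X$. Hence
\begin{equation}\label{neg}
\pr fS<0\qquad\text{for all }h\in U_f\text{ and }S\in\cS_h .
\end{equation}
In particular, if $h\in U_f$, a nonzero $E\in\cA_h$ with $\pr hE=0$ has $\pr fE>0$.

\begin{definition}
Let $h\in U_f$. A nonzero $A\in\cA_h$ is \emph{$(f,h)$-(semi)stable} if $\pr fA=0$ and $\pr fF<(\le)\,0$ for all nonzero proper subobjects $F$ of $A$.
\end{definition}

For $\alpha>\alpha_X$ and $\lambda\in\R$, let $h=(x-\beta)^2-\alpha^2$ and
\begin{equation}\label{cubic}
f=(x-\beta)^3-(6s+1)\alpha^2(x-\beta)-3\lambda h .
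\end{equation}
Then $f(\beta\pm\alpha)=\mp6s\alpha^3$, so $f$ is a cubic and $h\in U_f$. The inflection point of $f$ is $\beta+\lambda$. Moreover $\pr hF=2\rho_F$, and $\pr fF=6\rho_F\cdot(\labs(F)-\lambda)$ if $\rho_F\ne0$. So the $(f,h)$-(semi)stable objects are the $\labs$-(semi)stable objects of slope $\lambda$. Define
\[
\kappa(s)=\inf_{\lambda\in\R}\ \omega(f)/\alpha ,
\]
which does not depend on $\alpha$ or $\beta$.

\begin{lemma}\label{kappa}
We have $\min\{1,\sqrt{3s}\}\le\kappa(s)\le1$.
\end{lemma}

\begin{proof}
Normalize \eqref{cubic} so that $\beta=0$ and $\alpha=1$. As $\lambda\to+\infty$, we have $t\to1$ and a critical point tends to $0$. This gives the upper bound.

Put $u=\min\{1,\sqrt{3s}\}$. By the symmetry $(x,\lambda)\mapsto(-x,-\lambda)$, it is enough to show that $f'(t-u)\le0$. We have $|t|<1$ and $3\lambda=t+6st/(1-t^2)$. With $Y=1-t^2-u^2$, the inequality $6s\ge2u^2$ gives
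\begin{align*}
(1-t^2)f'(t-u)&=(1-t^2)(t^2-4tu+3u^2-1)-6s(1+t^2-2tu)\\
&\le-(Y+2tu)^2-u^2Y .
\end{align*}
This is nonpositive if $Y\ge0$. If $Y<0$, then $|Y|\le\min\{t^2,u^2\}\le|t|u$, so $(Y+2tu)^2\ge t^2u^2\ge u^2|Y|$.
\end{proof}

\section{$\labs$-stability above an explicit height}\label{sec:main}

Let $v$ be a class with $v_0=-R<0$ and $\Delta(v)\ge0$. Put $\mu=\mu(v)$, $d=\ch_2^\mu(v)=\Delta(v)/(2R)$, and
\[
\eta=\min\Big\{|\mu-\mu'| : \mu\neq\mu'\in\tfrac1{mn}\Z,\ 1\le n\le R\Big\},
\]
so that $1/(mR^2)\le\eta\le1/(mR)$. Call $v$ \emph{exceptional} if $R=2$ and $m\mu\notin\Z$. Set
\[
r(v)=\begin{cases}\dfrac d{R\eta}&\text{if $v$ is exceptional},\\[2ex] \dfrac d{R\eta}-\dfrac\eta2&\text{otherwise},\end{cases}
\qquad\quad \alpha(v)=\sqrt{r(v)^2+9+4\alpha_X^2}.
\]
These numbers do not involve $v_3$. Objects of class $v$ and finite slope can lie in $\cA^{\alpha,\beta}$ only if $\rho_v(\alpha,\beta)>0$. Our main result describes the semistable ones.

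\begin{theorem}\label{main}
Let $s>0$ and $\beta\in\R$, and suppose that $\kappa(s)\,\alpha>\alpha(v)$ and $\rho_v(\alpha,\beta)>0$. Put $\lambda=\labs(v)$ and $\ell=\beta+\lambda$, and let $t$ be the middle root of \eqref{cubic}. An object $A\in D^b(X)$ of class $v$ is a $\labs$-(semi)stable object of $\cA^{\alpha,\beta}$ if and only if
\begin{enumerate}
\item $A\in\cC_\mu$;
\item every nonzero proper subobject $F$ of $A$ in $\cC_\mu$ satisfies
\[
\delta_{30}(F,A)-\ell\,\delta_{20}(F,A)>(\ge)\ 0;
\]
\item $|t-\mu|<\eta$.
\end{enumerate}
The numerical condition \textup{(3)} follows from \textup{(1)} and \textup{(2)} if $\alpha\ge|\beta-\mu|+2\alpha(v)$.
\end{theorem}

Along a vertical line one has $\ell=\ell_\infty+\varepsilon/\rho_v(\alpha,\beta)$, where
\[
\ell_\infty=\beta+\frac{6s+1}3(\mu-\beta),\qquad \varepsilon=\ch_3^\beta(v)-\frac{6s+1}3(\mu-\beta)\ch_2^\beta(v).
\]
Let $\theta$ be the least positive value of $|z-\ell_\infty y|$ for $z\in\frac1{6H^3}\Z$ and $y\in\frac1{2H^3}\Z$ with $|y|\le Rd$.

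\begin{theorem}\label{vertical}
Fix $s>0$ and $\beta\in\R$, and let $\alpha$ satisfy
\[
\kappa(s)\,\alpha>\alpha(v),\qquad \alpha\ge|\beta-\mu|+2\alpha(v),\qquad \theta\,\rho_v(\alpha,\beta)>|\varepsilon|Rd .
\]
For an object $A$ of class $v$, the following are equivalent:
\begin{enumerate}
\item $A$ is a $\labs$-(semi)stable object of $\cA^{\alpha,\beta}$;
\item $A$ is asymptotically (semi)stable along the vertical line through $(\alpha,\beta)$;
\item $A\in\cC_\mu$, and every nonzero proper subobject $F$ of $A$ in $\cC_\mu$ satisfies, in the lexicographic order,
\[
\big(\delta_{30}(F,A)-\ell_\infty\delta_{20}(F,A),\ -\varepsilon\,\delta_{20}(F,A)\big)>(\ge)\ (0,0).
\]
\end{enumerate}
\end{theorem}

For a 1-dimensional class $v=(0,0,d,v_3)$ with $d>0$, put $r(v)=md/2$ and define $\alpha(v)$ by the same formula as before. The next result extends the outermost chamber found in \cite[Section 5]{JMM} on the line $\beta=v_3/d$.

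\begin{theorem}\label{curves}
Let $v$ be a 1-dimensional class, $s>0$ and $\beta\in\R$. If $\kappa(s)\,\alpha>\alpha(v)$, then the $\labs$-(semi)stable objects of class $v$ are exactly the pure 1-dimensional sheaves of class $v$ that are (semi)stable for the slope $\ch_3/\ch_2$.
\end{theorem}

We illustrate the criterion before proving it.

\begin{example}
Suppose that $A\in\cC_\mu$ and that $\cH^{-1}(A)$ is $\mu$-stable. For a subobject $F$ in $\cC_\mu$, the sheaf $\cH^{-1}(F)$ has rank $0$ or $R$, so $F$ or $A/F$ is a sheaf of dimension at most $1$. Condition (2) of Theorem \ref{main} becomes
\[
\ch_3(U)<(\le)\ \ell\ch_2(U),\qquad \ch_3(P)>(\ge)\ \ell\ch_2(P),
\]
where $U$ runs over the nonzero sheaves that are subobjects of $A$, and $P$ over the nonzero quotients of $\cH^0(A)$. The hypotheses of \cite[Theorem 3.1]{JMM} give the strict inequalities for $\ell=\ell_\infty$. That theorem therefore holds for all $s>0$, and from the height given in Theorem \ref{vertical} on.
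\end{example}

\subsection{Changing the heart}
Let $K$ be a set of pairs $(p,q)$. A triangle is \emph{$K$-exact} if its three terms lie in $\cA_h$ for all $h\in K$. The following lemma lets us test stability on such triangles.

\begin{lemma}\label{persist}
Let $f$ be a cubic, let $K\subset U_f$ be compact and connected, and suppose that $A\in\cA_h$ for all $h\in K$. Let $F\to A\to G$ be a short exact sequence in one of these hearts. Then either it is $K$-exact, or there is a $K$-exact triangle $F'\to A\to G'$ with $\pr f{F'}>\pr fF$.
\end{lemma}

\begin{proof}
Choose a rational $b$ with $p<b<q$ on $K$, and take cohomology in $\coh^b(X)$. Consider triangles $F\to A\to G$ whose terms have cohomology only in degrees $-1$ and $0$, so that
\[
0\to F_1\to A_1\to G_1\to F_0\to A_0\to G_0\to0
\]
is exact. Call such a triangle \emph{admissible at $h$} if $\nu_h^+(G_1)\le0\le\nu_h^-(F_0)$. If both inequalities are strict, it is exact in $\cA_h$. Admissibility is a closed condition on $h$ and strict admissibility is open. So if a triangle is admissible somewhere on $K$ and is not $K$-exact, there is an $h\in K$ at which it is admissible and one of the inequalities is an equality.

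Suppose that the last HN factor $S$ of $F_0$ lies in $\cS_h$. Define $F'$ by the triangle $F'\to F\to S$, and let $G'$ be the cone of $F'\to A$. Then $F'_0=\ker(F_0\to S)$, and the triangle $S\to G'\to G$ shows that $G'_1\subset G_1$.

Otherwise the first HN factor $S$ of $G_1$ lies in $\cS_h$. Let $G'$ be the cone of $S[1]\to G$, and complete $A\to G'$ to a triangle $F'\to A\to G'$. Then $G'_1=G_1/S$, and the triangle $F\to F'\to S[1]$ shows that $F'_0$ is a quotient of $F_0$.

In both cases the new triangle is admissible at $h$, and $\pr f{F'}=\pr fF-\pr fS>\pr fF$ by \eqref{neg}. The nonnegative number $\ch_1^b(F_0)+\ch_1^b(G_1)$ has strictly decreased. Since $b$ is rational, the process terminates.
\end{proof}

When $\alpha_X=0$, the next statement is part of Li's theory \cite{Li25}. We give a direct proof from (BG).

\begin{proposition}\label{indep}
The notion of $(f,h)$-(semi)stability does not depend on $h\in U_f$.
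\end{proposition}

\begin{proof}
Let $A$ be $(f,h_0)$-(semi)stable, and let $h_u$, $0\le u\le1$, be a segment in the convex set $U_f$. By Lemma \ref{persist}, $A$ stays (semi)stable on every closed initial subsegment along which it stays in the heart.

Take cohomology in $\coh^t(X)$. It is enough to show that $\nu^+_{h_u}(A_1)<0<\nu^-_{h_u}(A_0)$ for all $u$. This holds at $u=0$, since by \eqref{neg} no object of $\cS_{h_0}[1]$ is a subobject of $A$. Suppose that it first fails at $u_1>0$. Then either there is $S\subset A_1$ with $S\in\cS_{h_{u_1}}$ and $\nu^+_{h_{u_1}}(A_1/S)<0$, or there is a quotient $S\in\cS_{h_{u_1}}$ of $A_0$ whose kernel has $\nu^-_{h_{u_1}}>0$. For $u$ slightly smaller than $u_1$, continuity shows that $S[1]$ is a subobject, respectively that $S$ is a quotient, of $A$ in $\cA_{h_u}$. By \eqref{neg}, this contradicts semistability at $h_u$.
\end{proof}

From now on we speak of \emph{$f$-(semi)stable} objects. If $A$ is $f$-semistable and $F$ is a nonzero proper subobject with $\pr fF=0$, then $F$ and $A/F$ are $f$-semistable.

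\begin{lemma}\label{deform}
Let $v$ be any class, and let $f_\tau=f-\tau\phi$, $\tau\ge0$, be cubics with $\deg\phi\le2$ and $\pr fv=\pr\phi v=0$. Suppose that $\pr\phi F=0$ whenever $F$ and $G$ are $f_\tau$-semistable for the same $\tau$ and their classes add up to $v$. Then the $f_\tau$-semistable objects of class $v$ do not depend on $\tau$.
\end{lemma}

\begin{proof}
Fix $A$ of class $v$ and $\tau_0\ge0$. Choose a closed disc $K$ contained in $U_{f_\tau}$ for all $\tau$ near $\tau_0$. Testing in one heart $\cA_h$ with $h\in K$, we see that semistability of $A$ is a closed condition on $\tau$.

Suppose that $A$ is $f_{\tau_0}$-semistable. A $K$-exact triangle $F\to A\to G$ has $0\le\pr hF\le\pr hv$ for all $h\in K$, which leaves finitely many values of $(\ch_0,\ch_1,\ch_2)(F)$. So $\pr\phi F$ is bounded, and $\pr{f_{\tau_0}}F$ lies in a closed discrete subset of $(-\infty,0]$. If the latter number is $0$, then $\pr\phi F=0$ by hypothesis. Hence, for $\tau$ near $\tau_0$, all $K$-exact triangles have $\pr{f_\tau}F\le0$. By Lemma \ref{persist}, semistability is also an open condition.
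\end{proof}

\subsection{A Castelnuovo-type inequality}
We first sharpen (BG). The method is induction on the discriminant along tilt walls, as in \cite{BMS} and in the genus bounds of Macr\`i and Schmidt \cite{MS}.

For $h=(p,q)$ and $S\in\cS_h$, write $g=q-p$ and $c(S)=\min\{\ch_1^p(S),\ch_1^q(S)\}$. These two nonnegative numbers differ by $g|\ch_0(S)|$. So if one of them is smaller than $g$, it equals $c(S)$.

\begin{lemma}\label{castel}
Let $S\in\cS_h$ and $c=c(S)$. If $g^2>c^2+4\alpha_X^2$, then
\[
\Phi_h(S):=\pr{xh}S+\frac c4\big(g^2-c^2-4\alpha_X^2\big)\le0 .
\]
\end{lemma}

\begin{proof}
Put $n=|\ch_0(S)|$. We use induction on $\Delta(S)=c(c+ng)$, which lies in $(H^3)^{-2}\Z_{\ge0}$. For $c=0$ the claim is (BG), so let $c>0$.

The polynomial $L(x)=\ch_1(S)-x\ch_0(S)$ is positive on $[p,q]$, and it satisfies $\pr LS=0$ and $\pr{xL}S=\Delta(S)$. Deform $h$ to $h_u=h+uL$, $u\ge0$. The roots move towards each other until they meet, with $\dot p=L(p)/g$ and $\dot q=-L(q)/g$. Regarding $g$ and $c=\min\{L(p),L(q)\}$ as functions of $u$, we get $\dot g=-(2c+ng)/g$ and $\dot c=nc/g$. Therefore
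\[
\frac d{du}\Phi_{h_u}(S)=\frac{nc}{4g}\big(3g^2-3c^2-4\alpha_X^2\big).
\]
This is nonnegative up to the value $u_1$ at which $g^2=c^2+4\alpha_X^2$. So it suffices to find $u\in[0,u_1]$ with $\Phi_{h_u}(S)\le0$.

If $S\in\cS_{h_u}$ for all $u<u_1$, then (BG) gives $\Phi_{h_{u_1}}(S)\le0$ in the limit. Otherwise, since tilt-stability is open and tilt-semistability is closed, there is $u\in[0,u_1)$ at which $S$ is an extension of two objects $S',S''\in\cS_{h_u}$. Both have smaller discriminant, because $\Delta=\ch_1^p\ch_1^q$ and both factors are positive for $S$. As $c<g$, the observation before the lemma gives $c=c(S')+c(S'')$. By induction and the inequality $c^3\ge c(S')^3+c(S'')^3$,
\[
\Phi_{h_u}(S)\le\Phi_{h_u}(S')+\Phi_{h_u}(S'')\le0.\qedhere
\]
\end{proof}

Part (1) of the next proposition is a weak form of the linear inequalities of \cite{Li25}. Part (2) gains almost a factor of two over it.

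\begin{proposition}\label{ineq}
Let $f$ be a cubic with middle root $t$, and suppose that $\omega=\omega(f)$ satisfies $\omega^2>9+4\alpha_X^2$. Put $w=\big(\omega^2-\frac34-\frac13\alpha_X^2\big)^{1/2}$. Let $A$ be $f$-semistable.
\begin{enumerate}
\item We have $2\ch_2^t(A)\ge\omega|\ch_1^t(A)|$ and $2\ch_2^t(A)\ge\omega^2\ch_0(A)$.
\item If $2\ch_2^t(A)<3\omega$, then $\ch_2^t(A)\ge w|\ch_1^t(A)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{indep}, $\pr hA\ge0$ on the closure of $U_f$. This closure contains $(t-\omega,t)$, $(t,t+\omega)$ and $(t-\omega,t+\omega)$, which proves (1).

Take cohomology in $\coh^t(X)$ and put $c_i=\ch_1^t(A_i)\geq0$. The objects $A_1[1]$ and $A_0$ also lie in $\cA_h$ for all $h\in U_f$, so they satisfy the inequalities in (1). Under the hypothesis of (2), this gives $c_0+c_1<3$. We will show that $\ch_2^t(A_1)\le-wc_1$ and $\ch_2^t(A_0)\ge wc_0$, which proves (2).

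Suppose that $A_1\ne0$. For small $a>0$, let $S$ be its first HN factor with respect to $\nu_{a,t}$, and let $\nu=\nu_{a,t}(S)$. Then $S[1]$ is a subobject of $A$ in the heart given by $(t-\omega,t+a^2/\omega)\in U_f$. Hence $\pr fS\ge0$ and $\nu\le\frac12(a^2/\omega-\omega)<0$. We have $S\in\cS_h$, where $h=(p,q)$ is determined by
\[
(t-p)(q-t)=a^2,\qquad \tfrac12(p+q)=t+\nu .
\]
It follows that $p\le t-\omega$ and $t<q\le t+a^2/\omega$. So $g=q-p>\omega$ and $f(q)<0$. The affine function $b\mapsto\ch_1^b(S)$ is nonnegative at $p$, so for small $a$
\[
c:=\ch_1^q(S)\le\frac{q-p}{t-p}\ch_1^t(S)\le\Big(1+\frac{a^2}{\omega^2}\Big)c_1<3 .
\]
Thus $c=c(S)$, and Lemma \ref{castel} applies. If $c=0$, then \eqref{div} gives $\pr fS<0$, which is false. So $c>0$. Using $\ch_1^p(S)\ge c$ in \eqref{div}, we obtain
\[
0\le\frac{\pr fS}c\le-\frac{g^2-c^2-4\alpha_X^2}4+\frac{f(q)-f(p)}g=f'(t+\nu)+\frac{c^2}4+\alpha_X^2 .
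\]
If $|\nu|\le\omega$, then $f'(t+\nu)=-3(\omega_-+\nu)(\omega_+-\nu)\le-3(\omega^2-\nu^2)$, and so $|\nu|\ge w$. The same bound is trivial if $|\nu|>\omega$. Hence $\nu^+_{a,t}(A_1)\le-w$, and letting $a\to0$ gives $\ch_2^t(A_1)\le-wc_1$.

For $A_0$ we may assume $c_0>0$. Its last HN factor $S$ has finite slope $\nu$ and is a quotient of $A$ in the heart given by $(t-a^2/\omega,t+\omega)$. So again $\pr fS\ge0$, and now $\nu>0$. With $(p,q)$ defined as above, we have $q\ge t+\omega$, $f(p)>0$ and $c(S)=\ch_1^p(S)<3$. The same displayed inequality gives $\nu\ge w$, and hence $\ch_2^t(A_0)\ge wc_0$.
\end{proof}

We can now control the walls for $v$.

\begin{proposition}\label{walls}
Let $v$ be as in Theorem \ref{main} or Theorem \ref{curves}, and let $f$ be a cubic with $\omega(f)>\alpha(v)$.
\begin{enumerate}
\item If $v_0<0$ and there is an $f$-semistable object of class $v$, then $|t-\mu|<\eta$.
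\item Let $F$ and $G$ be $f$-semistable objects whose classes add up to $v$. If $v_0<0$, then $\ch_1^\mu(F)=0$. If $v_0=0$, then $\ch_0(F)=\ch_1(F)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the notation of Proposition \ref{ineq}, we have $\omega>3$ and $w>\max\{r(v),1\}$.

Suppose that $v_0<0$, and put $y=\mu-t$. Then $\ch_1^t(v)=-Ry$ and $\ch_2^t(v)=d-\frac R2y^2$. Since $R\eta\le1$, we have $2d\le2r(v)+1<3\omega<\omega^2$. The inequality $w>r(v)$ gives
\begin{equation}\label{dbound}
d<\tfrac R2\eta^2+wR\eta .
\end{equation}
If there is an $f$-semistable object of class $v$, Proposition \ref{ineq}(2) gives $d\ge\frac R2y^2+wR|y|$. This proves (1).

For (2), Proposition \ref{ineq}(1) shows that $\ch_2^t(F)$ and $\ch_2^t(G)$ lie in $[0,d]$, and then that both ranks are smaller than $1$. Write the ranks as $-R'$ and $-R''$, where $R',R''\ge0$ and $R'+R''=R$. Exchanging $F$ and $G$ if necessary, assume $R'\ge R''$. With $c=\ch_1^\mu(F)$, Proposition \ref{ineq}(2) gives
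\[
d\ge\tfrac R2y^2+w\big(|c-R'y|+|c+R''y|\big).
\]
Suppose that $c\ne0$. Then $\eta'=|c|/R'=|\mu(F)-\mu|$ is at least $\eta$, and $|y|<\eta$ by (1) applied to $F\oplus G$. The sum in parentheses is at least
\[
2|c|-(R'-R'')|y|=R\eta'+(R'-R'')(\eta'-|y|).
\]
If $R'>R''$, this contradicts \eqref{dbound}, because
\[
w(\eta-|y|)\ge R\eta(\eta-|y|)\ge\tfrac R2(\eta^2-y^2).
\]

So $R'=R''=R/2$ and $d\ge wR\eta'$. For exceptional $v$ this contradicts $w>r(v)$. For the other classes we claim that $\eta'\ge\frac32\eta$, which contradicts \eqref{dbound} as $w>\eta$. If $m\mu\in\Z$, then $\eta'\ge1/(mR')\ge2\eta$. If $m\mu\notin\Z$, then $R\ge4$ and $\mu\notin\frac1{m(R-1)}\Z$, so that
\[
\eta\le\frac1{2m(R-1)}\le\frac2{3mR}\le\frac23\eta' .
\]

Finally, let $v$ be 1-dimensional. Then $\ch_2^t(v)=d$ and $\omega^2>r(v)^2+9\ge6r(v)>2d$. As before, $F$ and $G$ have nonpositive rank, so both have rank $0$. One of them has $\ch_2^t\le d/2<\omega$. By Proposition \ref{ineq}(2) it has $|\ch_1|\le d/(2w)<1/m$, so $\ch_1=0$ for both.
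\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{curves}}
Let $f$ be the cubic \eqref{cubic} with $\lambda=\labs(v)$. Then $\alpha>\alpha_X$ and $\omega(f)>\alpha(v)$, and we have to describe the $f$-(semi)stable objects of class $v$. If $v$ is 1-dimensional, set $\mu=t$. In both cases put
\[
f_\tau=f-\tau(x-\mu),\qquad\tau\ge0,
\]
so that $\pr{f_\tau}v=0$.

\smallskip
\emph{Step 1: the criterion in terms of $f$.} We have $f=x^3-3\ell x^2+\cdots$, and $\ch_1=\mu\ch_0$ on $\cC_\mu$. So on $\cC_\mu$ the function $\pr f\cdot$ differs from $6(\ch_3-\ell\ch_2)$ by a multiple of $\ch_0$. If $v_0<0$, the equation $\pr fv=0$ determines this multiple, and
\[
\pr fF=-\frac6R\big(\delta_{30}(F,v)-\ell\,\delta_{20}(F,v)\big)\qquad\text{for }F\in\cC_\mu .
\]
If $v_0=0$, then $\ell=v_3/d$, the objects of class $v$ in $\cC_\mu$ are sheaves, and their subobjects are subsheaves. Therefore conditions (1) and (2) of Theorem \ref{main}, and the condition of Theorem \ref{curves}, both amount to the following:
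\begin{itemize}
\item[$(*)$] $A\in\cC_\mu$, and $\pr fF<(\le)\,0$ for all nonzero proper subobjects $F$ in $\cC_\mu$.
\end{itemize}

Let $h=(p,q)$ with $p<\mu<q$, and take cohomology in $\coh^\mu(X)$. Then $\cC_\mu\subset\cA_h$. If $A\in\cC_\mu$ and $F\to A\to G$ is exact in $\cA_h$, then $F=F_0$ and $G_1\subset F$. If moreover $\ch_1^\mu(F)=0$, then $G_1=0$, since otherwise it would have slope $+\infty$. In that case the sequence lies in $\cC_\mu$.

\smallskip
\emph{Step 2: the ray $f_\tau$.} Assume that either
\[
\text{(a)}\ \ |t-\mu|<1,\qquad\text{or}\qquad\text{(b)}\ \ \alpha\ge|\beta-\mu|+2\alpha(v).
\]
Let $h=(p,q)$ be $(t-\omega(f),t+\omega(f))$ in case (a), and $(\beta-\alpha,\beta+\alpha)$ in case (b). Then $p<\mu<q$, so $f_\tau(p)>0>f_\tau(q)$. Thus $f_\tau$ is a cubic and $h\in U_{f_\tau}$ for all $\tau\ge0$. We claim that $\omega(f_\tau)>\alpha(v)$.

Regarding the roots and $\omega_\pm$ as functions of $\tau$, we compute
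\[
\dot t=-\frac{t-\mu}{3\omega_-\omega_+},\qquad 3\dot\omega_\pm=\frac1{\omega_-+\omega_+}\pm\frac{t-\mu}{\omega_-\omega_+}.
\]
So $t-\mu$ keeps its sign and its absolute value does not increase. In case (a), both $\omega_\pm$ increase as long as they are at least $2$, and they start above $3$. In case (b), suppose that $t\le\mu$, the other case being symmetric. Then $\omega_-$ increases. Since $f_\tau'$ is negative at $(t+t_+)/2$, we also have $\omega_+>(t_+-t)/2>(q-\mu)/2\ge\alpha(v)$. This proves the claim.

By Proposition \ref{walls}(2) and Lemma \ref{deform}, the $f_\tau$-semistable objects of class $v$ are the same for all $\tau\ge0$.

\smallskip
\emph{Step 3: necessity.} Let $A$ be $f$-(semi)stable of class $v$. If $v_0<0$, then condition (3) holds by Proposition \ref{walls}(1). So (a) holds in all cases, and $A$ is $f_\tau$-semistable for all $\tau$. Every subobject $F$ of $A$ in $\cA_h$ then satisfies $\pr fF\le\tau\ch_1^\mu(F)$ for all $\tau\geq0$, and hence $\ch_1^\mu(F)\ge0$. Taking $F=A_1[1]$ shows that $A_1=0$. Thus $A\in\coh^\mu(X)$ and $\ch_1^\mu(A)=0$, that is, $A\in\cC_\mu$. Exact sequences in $\cC_\mu$ are exact in $\cA_h$, so $(*)$ holds.

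\smallskip
\emph{Step 4: sufficiency.} Suppose that $A$ satisfies $(*)$ and that (a) or (b) holds; note that condition (3) implies (a). For large $N$, let $K$ be the triangle in the $(p,q)$-plane with vertices
\[
h_1=(\mu-N,\mu+N^{-1}),\quad h_2=(\mu-N^{-1},\mu+N),\quad h_3=(\mu-N,\mu+N).
\]
The object $A$ lies in all the corresponding hearts. A $K$-exact triangle $F\to A\to G$ has $0\le\pr{h_i}F\le\pr{h_i}v$. As polynomials, $h_1-h_2=2(N-N^{-1})(x-\mu)$, and $\pr{h_1}v=\pr{h_2}v=2d-v_0$. Hence
\[
|\ch_1^\mu(F)|\le\frac{2d-v_0}{2(N-N^{-1})}.
\]
If $v_0<0$, then $\mu$ is rational, so $\ch_1^\mu(F)=0$ once $N$ is large. If $v_0=0$, the identity $\frac12(h_1+h_2)-h_3=N^2-1$ gives $|\ch_0(F)|\le2d/(N^2-1)$. For large $N$ we get $\ch_0(F)=0$, and again $\ch_1^\mu(F)=0$.

Fix such an $N$. By Step 1, every $K$-exact triangle $F\to A\to G$ lies in $\cC_\mu$, and so has $\pr{f_\tau}F=\pr fF\le0$. For $\tau\gg0$ we have $K\subset U_{f_\tau}$, and Lemma \ref{persist} shows that $A$ is $f_\tau$-semistable. By Step 2 it is $f$-semistable. In particular, condition (3) holds in case (b), by Step 3.

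If $A$ is not $f$-stable, it has a nonzero proper subobject $F$ in $\cA_h$ with $\pr fF=0$. By Proposition \ref{walls}(2) and Step 1, $F$ is a subobject in $\cC_\mu$. So the strict form of $(*)$ implies stability.\qed

\subsection{Proof of Theorem \ref{vertical}}
Let $A\in\cC_\mu$ have class $v$, and let $F$ be a subobject of rank $-R'$. Then $\delta_{20}(F,A)=R'd-R\ch_2^\mu(F)$, and both terms lie in $[0,Rd]$. So $|\delta_{20}(F,A)|\le Rd$. In the identity
\[
\delta_{30}-\ell\,\delta_{20}=(\delta_{30}-\ell_\infty\delta_{20})-\frac{\varepsilon\,\delta_{20}}{\rho_v(\alpha,\beta)},
\]
the first term on the right is zero or at least $\theta$ in absolute value, while the second is smaller than $\theta$ in absolute value. Thus (1) and (3) are equivalent by Theorem \ref{main}. The hypotheses on $\alpha$ persist when $\alpha$ increases, and (3) does not involve $\alpha$. This gives the equivalence with (2).\qed

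\section{Optimality of the height}\label{sec:sharp}

In this section $X$ is $\mathbb P^3$ or an abelian threefold with $\operatorname{NS}(X)=\Z H$, so that $m=1$ and $\alpha_X=0$. On such threefolds the pairs $(\cA^{\alpha,\beta},\labs)$ come from a continuous family of Bridgeland stability conditions \cite[Theorem 8.2 and Proposition 8.10]{BMS}. Stability of an object is therefore an open condition.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $R\ge1$ and $\mu\in\frac1R\Z$. Replacing $\mu$ by $-\mu$ if necessary, assume that $\mu-\eta$ has denominator at most $R$. There is an abelian threefold carrying classes $v$ of rank $-R$, slope $\mu$ and arbitrarily large discriminant with the following property. For every $s>0$ there are points $(\alpha,\beta)$, with $\rho_v(\alpha,\beta)>0$ and $\alpha$ arbitrarily close to $\frac d{R\eta}-\frac\eta2$, at which some $\labs$-semistable object of class $v$ does not lie in $\cC_\mu$.
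\item Let $P\subset\mathbb P^3$ be a plane, let $d\ge4$ be an integer, and let $v$ be the class of $A=(\cO(-1)\oplus\cO_P(-d))[1]\notin\cC_0$, so that $r(v)=d-\frac12$. For all $s>0$ and $\epsilon>0$, the object $A$ is $\labs$-semistable of finite slope at a point with $\kappa(s)\,\alpha>r(v)-\epsilon$.
\end{enumerate}
\end{theorem}

The passage from a tilt wall to a Bridgeland wall in the proof follows an idea of Schmidt \cite{S}.

\begin{proof}
(1) Let $(X,H)$ be a very general abelian threefold of type $(1,R!,R!)$. For each $n\le R$ there is an isogeny $\pi\colon Y\to X$ of degree $n$ such that $\pi^*H$ has type $(n,R!,R!)$, so that $\pi^*H\equiv nL$. The bundle $W_{a/n}=\pi_*L^{a}$ has Chern character $ne^{aH/n}$. It is $\mu$-semistable, because its pullback is a sum of translates of $L^a$. We take $\gcd(a,n)=1$, so it is $\mu$-stable.

Put $q=\mu-\eta$. We construct a sum $W$ of copies of $W_q$, a sheaf $V$ and a rational number $b<q$ such that:
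\begin{itemize}
\item $W\oplus V$ has rank $R$, slope $\mu$ and arbitrarily large discriminant;
\item $V\in\coh^b(X)$, and $\ch_1^b(V)$ is the least positive value of $\ch_1^b$;
\item $V$ has homological dimension at most $1$, and hence no nonzero subsheaf of dimension at most $1$.
\end{itemize}
If $R\eta=1$, take $W$ of rank $R$, $V=\cO_D(-kH)$ with $D\in|H|$ and $k\gg0$, and any integer $b<q$.

Suppose that $R\eta<1$. Write $\mu=a/e$ and $q=a'/R'$ in lowest terms, and $R=ke$. These fractions are neighbours in the Farey sequence of order $R$, so $aR'-a'e=1$, $R'+e>R$ and $R\eta=k/R'$. Put $j=R-R'<e$ and $a''=ka-a'$. Then $a''e-aj=1$, and $j>0$, since otherwise $e=1$ and $R\eta=1$.

The fraction $\frac{(k-1)a+a''}{(k-1)e+j}$ has denominator at most $R$, and its distance from $\mu$ is $1/\big(e((k-1)e+j)\big)$. The minimality of $\eta$ gives $R'\ge(k-1)e+j\ge kj$. Equality throughout would force $k=1$ and $e=2R'$, hence $R'=1$ and $R\eta=1$. So $R\eta<1/j$.

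Choose $n\le j$ such that $b=a''/j-1/(jn)$ lies in $\frac1n\Z$. Then $a''/j-q=R\eta/j<1/(jn)$, so $b<q$. Let $W=W_q$, and let $V$ be the kernel of a surjection from $W_{a''/j}$ to a line bundle on a smooth curve of large degree. Then $V$ is $\mu$-stable with $\ch_1^b(V)=1/n$, and the three properties hold.

Let $v$ be the class of $A=(W\oplus V)[1]$. This object is not in $\cC_\mu$. Put $p=\mu-2d/(R\eta)$ and $h=(p,q)$. Then $\pr hv=\pr hW=0$, so $\pr hV=0$. For large $d$ we have $p<b<q$. A nonzero subobject of $V$ in $\coh^b(X)$ is a sheaf. It cannot have $\ch_1^b=0$, as it would then have dimension at most $1$. By minimality the quotient has $\ch_1^b=0$, so $V$ is a stable object of $\cS_h$. The same is true of $W_q$, since $\mu$-stable bundles with $\Delta=0$ are tilt-stable for all $\alpha>0$ and all $\beta$ below their slope \cite[Corollary 3.11]{BMS}.

For $E=W_q$ or $E=V$, the object $E[1]$ is simple in $\cA_h$ (cf.\ \cite[Lemma 2.3]{MP}). Indeed, tilt-stability forces a proper subobject to be a sheaf of finite length, and $\operatorname{Ext}^1(\cO_x,E)=0$ for all points $x$. So both objects are stable of phase $1$ at
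\[
(\alpha_0,\beta_0)=\Big(\frac{q-p}2,\frac{p+q}2\Big),\qquad \alpha_0=\frac d{R\eta}-\frac\eta2,
\]
and they remain stable nearby. At this point the differential of the phase of $E[1]$ is a nonzero multiple of $\mathrm d\rho_E=-\alpha_0\ch_0(E)\,\mathrm d\alpha-\ch_1^{\beta_0}(E)\,\mathrm d\beta$. These two differentials are independent, as $\mu(W_q)\ne\mu(V)$. Hence there are points arbitrarily close to $(\alpha_0,\beta_0)$ at which the two phases are equal and slightly smaller than $1$. There $A$ is semistable of finite slope.

\smallskip
(2) Put $n=d-\frac12$, $y=x+1$ and $G=\cO_P(-d)[1]$. The monic polynomials of degree $3$ that pair to zero with both summands of $A$ are
\[
f_\tau=y^3-\big(3n^2+\tfrac14\big)y-\tau\,y(y+2n).
\]
For $\tau\ge0$, the derivative $3(y^2-n^2)-\frac14-2\tau(y+n)$ is negative for $|y|\le n$. So $f_\tau$ is a cubic with $t=-1$ and $\omega(f_\tau)>n$. The ratio $\omega_+/\omega_-$ takes every value in $[1,\infty)$. The argument in (1) applies to $W=\cO(-1)$ and $V=\cO_P(-d)$, and shows that both summands are $f_\tau$-semistable for some large $\tau$.

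We check that this holds for all $\tau\ge0$ using Lemma \ref{deform}. For $\cO(-1)[1]$ we have $\ch_2^t=0$. By Proposition \ref{ineq}(1), semistable objects whose classes add up to this class have $\ch_1^t=\ch_2^t=0$, so the lemma applies. For $G$ we have $(\ch_0,\ch_1^t,\ch_2^t)=(0,-1,n)$. Suppose that the classes of two $f_\tau$-semistable objects $F,F'$ add up to that of $G$. By Proposition \ref{ineq}(1), both have rank $0$. Say $\ch_1(F)\le-1$. Then $\ch_2^t(F)\ge w>n-\frac12$ by Proposition \ref{ineq}(2). Since $\ch_2^t\in\frac12\Z$, we get $\ch_2^t(F')=0$, and so $\ch_1^t(F')=0$. Thus $\pr h{F'}=\pr{f_\tau}{F'}=0$ for $h\in U_{f_\tau}$, which is impossible for $F'\ne0$. Hence $A$ is $f_\tau$-semistable for all $\tau\ge0$.

Up to scaling and increasing affine changes of variable, a cubic is determined by $\omega_+/\omega_-$. These changes preserve the family \eqref{cubic} for fixed $s$, and the ratio $\omega(f)/\alpha$. By symmetry, the infimum defining $\kappa(s)$ may be taken over the cubics with $\omega_+\ge\omega_-$. So some $f_\tau$ has the form \eqref{cubic} with $\omega(f_\tau)/\alpha$ as close to $\kappa(s)$ as we wish. As $\omega(f_\tau)>n=r(v)$, the claim follows.
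\end{proof}

\begin{remark}
For fixed rank and slope, $\alpha(v)=r(v)+O(1/\Delta)$. So, among bounds in terms of $R$, $\eta$ and $\Delta$ that hold on all threefolds with $\alpha_X=0$, the height in Theorem \ref{main} is optimal up to $O(1/\Delta)$ for all non-exceptional classes when $s\ge1/3$, and for all $s>0$ when $R=1$. For exceptional classes and $s\geq1/3$, the examples leave a gap of $\frac14+O(1/\Delta)$. We have not proved optimality when $s<1/3$ and $R\ge2$, and a particular threefold may admit a lower height.
\end{remark}

\end{document}
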